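\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the hamburger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hamburger theorem of Kano and Kyn\v{c}l says that $d+1$ balanced measures on $\R^d$ can be cut by a hyperplane so that both sides are balanced and each side carries at least $1/(d+1)$ of the total mass. We show that this generalization of the ham sandwich theorem is a quick corollary of the ham sandwich theorem itself. We also give a short proof of the discrete version, and hence of the theorem on disjoint rainbow simplices. It uses one cut and one rounding rule in place of the original limit argument and case analysis, and it yields the optimal bound on the number of points on each side.
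\end{abstract}

\section{Introduction}

Equally many red and blue points in general position in the plane can always be paired up by disjoint segments with ends of different colors. An analogous statement holds in every dimension.

Let $[m]=\{1,2,\dots,m\}$. A finite subset of $\R^d$ is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent. For a set of more than $d$ points, this just means that every hyperplane contains at most $d$ of them. A simplex spanned by colored points is \emph{rainbow} if its vertices have distinct colors.

\begin{theorem}[Akiyama and Alon~\cite{AA}]
\label{thm_AA}
A set in general position in $\R^d$ consisting of $n$ points of each of $d$ colors spans $n$ pairwise disjoint rainbow $(d-1)$-simplices.
\end{theorem}

Kano and Suzuki conjectured that the number of colors is irrelevant, provided that there are $dn$ points and no color occurs more than $n$ times; see~\cite[Conjecture 3]{KK}. The planar case is due to Aichholzer et al.~\cite{Aich} and to Kano, Suzuki and Uno~\cite{KSU}. Kano and Kyn\v{c}l settled the case of $d+1$ colors.

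\begin{theorem}[Kano and Kyn\v{c}l~{\cite[Theorem 4]{KK}}]
\label{thm_simplices}
Let $d\ge 2$ and $n\ge 1$. Suppose that $dn$ points in general position in $\R^d$ are divided into color classes $X_1,\dots,X_{d+1}$, each of size at most $n$. Then the points span $n$ pairwise disjoint rainbow $(d-1)$-simplices.
\end{theorem}

In this note we give short proofs of Theorem~\ref{thm_simplices} and of the partition theorem behind it. For later work on such partitions, see~\cite{BRSZ,HKV} and the survey~\cite{RS}.

\subsection{Simultaneous partitions of measures}

All measures below are finite Borel measures, absolutely continuous with respect to the Lebesgue measure. The \emph{sides} of a hyperplane are the two open halfspaces that it bounds. The only result we use without proof is the following.

\begin{theorem}[The ham sandwich theorem~\cite{ST}, {\cite[Theorem 3.1.1]{Mat}}]
\label{thm_ham}
For any $m$ measures on $\R^m$, there is a hyperplane whose two sides have equal mass in each of the measures.
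\end{theorem}

Measures $\mu_1,\dots,\mu_{d+1}$ on $\R^d$ are \emph{balanced} in a set $A$ if none of the numbers $\mu_i(A)$ exceeds $1/d$ times their sum.

\begin{theorem}[The hamburger theorem~{\cite[Theorem 7]{KK}}]
\label{thm_hamburger}
Let $d\ge 2$, and let the measures $\mu_1,\dots,\mu_{d+1}$ be balanced in $\R^d$. Suppose that their total masses $\omega_1,\dots,\omega_{d+1}$ add up to $1$ and that $\omega=\omega_{d+1}$ is the smallest of them. Put $t=\min\{1/(2d),\,1/d-\omega\}$. Then there is a hyperplane such that, for each of its sides $H$,
\begin{enumerate}
\item[(i)] the measures are balanced in $H$;
\item[(ii)] $\mu_1(H)+\dots+\mu_{d+1}(H)\ge\min\{1/2,\,1-d\omega\}\ge 1/(d+1)$;
\item[(iii)] $(\mu_1(H),\dots,\mu_{d+1}(H))$ lies on the segment joining $(t,\dots,t,0)$ to $(\omega_1-t,\dots,\omega_d-t,\omega)$.
\end{enumerate}
\end{theorem}

Kano and Kyn\v{c}l map the sphere of halfspaces into $\R^{d+1}$ and show, by a degree argument or by the Borsuk--Ulam theorem, that the image meets the line through the segment in (iii). We keep their segment, but need no topological argument of our own. Lying on that line means bisecting $d$ signed measures, and a reflection in the origin of $\R^{d+1}$ turns signed measures into ordinary ones. Thus Theorem~\ref{thm_hamburger} follows from Theorem~\ref{thm_ham}, which is its own special case $\omega=0$, applied one dimension higher.

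The larger saving is in the passage to point sets, which takes up most of the proof in~\cite{KK}. There one cuts a sequence of perturbed measures, passes to a limit hyperplane, and distinguishes two cases. The second case splits further according to divisibility and to which colors are saturated. In Section~\ref{sec_discrete} we cut once and then round by a single rule. The error of this rule is at most $1-1/d$, which leaves room for a perturbation of fixed size.

\section{Proof of the hamburger theorem}
\label{sec_measures}

A \emph{charge} is a difference of two measures. For a charge $\nu$ and a hyperplane with sides $H$ and $H'$, we write $\Delta\nu=\nu(H)-\nu(H')$.

The next lemma is known. Akopyan and Karasev~\cite[Section 2]{AK}, who credit Dol'nikov, note that the usual Borsuk--Ulam proof of Theorem~\ref{thm_ham} works for charges. They also apply it, as we will, to linear combinations of $d+1$ measures. We deduce it from the statement of Theorem~\ref{thm_ham}; this reduction may well be folklore.

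\begin{lemma}
\label{lem_charges}
If $\nu_1,\dots,\nu_d$ are charges on $\R^d$ and $\nu_1(\R^d)\ne 0$, then some hyperplane satisfies $\Delta\nu_1=\dots=\Delta\nu_d=0$.
\end{lemma}

\begin{proof}
Write $\nu_i=\nu_i^+-\nu_i^-$. Define a measure $\tilde\nu_i$ on $\R^{d+1}$ by spreading the mass of $\nu_i^+$ at $\mathbf{x}$ uniformly over the segment $\{s(\mathbf{x},1);\ 1\le s\le 2\}$, and the mass of $\nu_i^-$ at $\mathbf{x}$ over the opposite segment, where $-2\le s\le -1$. It is absolutely continuous, since $(\mathbf{x},s)\mapsto s(\mathbf{x},1)$ is a diffeomorphism for $s\neq 0$.

By Theorem~\ref{thm_ham}, some hyperplane bisects $\tilde\nu_1,\dots,\tilde\nu_d$ and the unit ball. It passes through the center of the ball, so it is the kernel of a linear form $\varphi\ne 0$. Let $H$ and $H'$ be the sets of those $\mathbf{x}\in\R^d$ for which $\varphi(\mathbf{x},1)$ is positive and negative, respectively. The bisection of $\tilde\nu_i$ reads
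\[
\nu_i^+(H)+\nu_i^-(H')=\nu_i^+(H')+\nu_i^-(H),
\]
that is, $\nu_i(H)=\nu_i(H')$. As $\nu_1(\R^d)\ne0$, we cannot have $\{H,H'\}=\{\emptyset,\R^d\}$. So $H$ and $H'$ are the sides of a hyperplane.
\end{proof}

We set up the segment for an arbitrary total mass, so that we can use it again in Section~\ref{sec_discrete}. Let $\omega_1,\dots,\omega_{d+1}\in[0,n]$ have sum $dn$, and let $0<t\le\min\{n/2,\,n-\omega_{d+1}\}$. Put
\[
\mathbf{a}=(t,\dots,t,0),\qquad \mathbf{c}=(\omega_1-t,\dots,\omega_d-t,\omega_{d+1}),\qquad \mathbf{v}=\mathbf{c}-\mathbf{a},
\]
and let $\kappa(\mathbf{y})=(y_1+\dots+y_{d+1})/d$. Every point $\mathbf{y}$ of the segment $\mathbf{ac}$ satisfies
\begin{equation}
\label{eq_good}
t\le\kappa(\mathbf{y})\le n-t
\qquad\text{and}\qquad
0\le\kappa(\mathbf{y})-y_i\le n-\omega_i\quad\text{for all } i\in[d+1].
\end{equation}
Indeed, these inequalities are linear, and they hold at both ends because $\kappa(\mathbf{a})=t$ and $\kappa(\mathbf{c})=n-t$.

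\begin{proof}[Proof of Theorem~\ref{thm_hamburger}]
Take $n=1/d$. Since $\omega\le 1/(d+1)$, we have
\[
dt=\min\{1/2,\,1-d\omega\}\ge 1/(d+1).
\]
Let $\pi=\mu_{d+1}/\omega$, or $\pi=0$ if $\omega=0$. Apply Lemma~\ref{lem_charges} to the charges
\[
\nu_i=\mu_i-v_i\pi,\qquad i\in[d].
\]
This is allowed, as $\nu_1(\R^d)$ equals $2t$ if $\omega>0$ and $1/d$ if $\omega=0$. With $\lambda=\Delta\pi\in[-1,1]$, we get $\Delta\mu_i=\lambda v_i$ for $i\in[d]$. The same holds for $i=d+1$ by the definition of $\pi$. Hence the mass vectors of the two sides are $(\mathbf{a}+\mathbf{c}\pm\lambda\mathbf{v})/2$, and both lie on $\mathbf{ac}$. This is (iii), and the lower bounds in~\eqref{eq_good} give (i) and (ii).
\end{proof}

\section{A discrete version of the hamburger theorem}
\label{sec_discrete}

Kano and Kyn\v{c}l~\cite[Theorem 8]{KK} proved the following theorem with $1\le k\le n-1$ in place of $t\le k\le n-t$. In the plane, Biniaz, Maheshwari, Nandy and Smid~\cite{BMNS} independently found a balanced cut, with a linear bound on the sizes of the parts.

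\begin{theorem}
\label{thm_discrete}
Let $d\ge 2$ and $n\ge 2$. Suppose that a set $X$ of $dn$ points in general position in $\R^d$ is divided into color classes $X_1,\dots,X_{d+1}$ of size at most $n$, of which $X_{d+1}$ is the smallest. Put $t=\min\{\lfloor n/2\rfloor,\,n-|X_{d+1}|\}$. Then there are an integer $k$ with $t\le k\le n-t$ and a hyperplane such that one side contains exactly $dk$ points of $X$, at most $k$ of each color, and the other contains exactly $d(n-k)$ points of $X$, at most $n-k$ of each color.
\end{theorem}

Note that $t\ge n/(d+1)>0$. Theorem~\ref{thm_simplices} now follows by induction on $n$. For $n=1$ the points form a rainbow simplex. For $n\ge2$ we cut by Theorem~\ref{thm_discrete} and treat the two sides separately.

\subsection{Proof of Theorem~\ref{thm_discrete}}

We use the notation of Section~\ref{sec_measures} with $\omega_i=|X_i|$, so $\mathbf{v}$ is an integer vector. The classes $X_1,\dots,X_d$ are nonempty, because $\omega_i\ge dn-(d-1)n-\omega_{d+1}\ge t$ for $i\in[d]$. The upper bound $\kappa(\mathbf{y})-y_i\le n-\omega_i$ in~\eqref{eq_good} can be rewritten as $\omega_i-y_i\le n-\kappa(\mathbf{y})$. It therefore suffices to find a set $S\subseteq X$ such that $d$ divides $|S|$, the vector $(|S\cap X_i|)_{i\in[d+1]}$ satisfies~\eqref{eq_good}, and a hyperplane strictly separates $S$ from $X\setminus S$.

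\paragraph{Replacing points by balls.}
Choose $\eta>0$ such that no hyperplane is within distance $\eta$ of $d+1$ points of $X$. For every assignment of values $\pm1$ to some $d$ points of $X$, fix an affine function $g$ taking these values. Choose $\delta\in(0,\eta]$ such that $\delta|g|\le\eta$ on $X$ for all these finitely many functions.

For $\mathbf{p}\in X$, let $\rho_{\mathbf{p}}$ be the uniform probability measure on the open ball of radius $\delta$ around $\mathbf{p}$. Let $\mu_i=\sum_{\mathbf{p}\in X_i}\rho_{\mathbf{p}}$, and let $\pi=\mu_{d+1}/\omega_{d+1}$, or $\pi=0$ if $X_{d+1}$ is empty.

\paragraph{One perturbed cut.}
As in~\cite{KK}, and following an idea of Elton and Hill~\cite{EH}, we perturb the weights to force the cut through many colors. One ball per color is enough. Fix a transcendental number $\tau\in(0,1/d)$ and a point $\mathbf{q}_i\in X_i$ for each $i\in[d]$. Apply Lemma~\ref{lem_charges} to the charges $\mu_i-v_i\pi+\tau^i\rho_{\mathbf{q}_i}$, $i\in[d]$, whose total masses are positive. We obtain a hyperplane $h$ with sides $H$ and $H'$ such that, with $\lambda=\Delta\pi\in[-1,1]$,
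\begin{equation}
\label{eq_cut}
\Delta\mu_i=\lambda v_i-\tau^i\Delta\rho_{\mathbf{q}_i}\quad\text{for } i\in[d],
\qquad
\Delta\mu_{d+1}=\lambda v_{d+1}.
\end{equation}

If $h$ misses all balls of a color $i\in[d]$, then $\lambda v_i\in\mathbb{Z}\pm\tau^i$. So $v_i\neq0$, and $\lambda$ is a polynomial in $\tau$ of degree exactly $i$ with rational coefficients. If $h$ misses all balls of color $d+1$, then $\lambda$ is rational. Since $\tau$ is transcendental, at most one color is missed. But $h$ meets at most $d$ balls. Hence it meets exactly $d$ balls, and their centers $\mathbf{p}_1,\dots,\mathbf{p}_d$ have distinct colors.

Let $\mathbf{y}=(\mu_1(H),\dots,\mu_{d+1}(H))$. By~\eqref{eq_cut}, this vector differs from the point $(\mathbf{a}+\mathbf{c}+\lambda\mathbf{v})/2$ of $\mathbf{ac}$ by at most $\tau/2$ in each of the first $d$ coordinates, and agrees with it in the last. So $\mathbf{y}$ satisfies each inequality in~\eqref{eq_good} up to an error of at most $\tau<1/d$.

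\paragraph{Rounding.}
We use Hamilton's method of largest remainders, familiar from apportionment~\cite{BY}. Let $x_j=\rho_{\mathbf{p}_j}(H)\in(0,1)$. Exchanging the names of $H$ and $H'$ and renumbering if necessary, we may assume that
\[
x_1+\dots+x_d\le d/2\qquad\text{and}\qquad x_1\ge\dots\ge x_d.
\]
Let $S$ consist of the centers of all balls contained in $H$, together with $\mathbf{p}_1,\dots,\mathbf{p}_r$, where $r\in\{0,\dots,d-1\}$ is chosen so that $d$ divides $|S|$. Let $\mathbf{y}'=(|S\cap X_i|)_{i\in[d+1]}$.

The vector $\mathbf{y}'-\mathbf{y}$ has entry $0$ at the missed color. Its entry at the color of $\mathbf{p}_j$ is $e_j=1-x_j$ if $j\le r$, and $e_j=-x_j$ if $j>r$. By the ordering of the $x_j$, any two of the numbers $e_j$ differ by at most $1$. Their mean $\bar e$ therefore satisfies
\[
|\bar e-e_j|\le\frac{d-1}{d}\quad\text{for all } j\in[d],
\qquad\text{and also}\qquad
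|\bar e|=\frac{|r-(x_1+\dots+x_d)|}{d}\le\frac{d-1}{d}.
\]
When $\mathbf{y}$ is replaced by $\mathbf{y}'$, each of the quantities $\kappa(\mathbf{y})$ and $\kappa(\mathbf{y})-y_i$ changes by $\bar e$ or by some $\bar e-e_j$. Thus $\mathbf{y}'$ satisfies each inequality in~\eqref{eq_good} up to an error of at most $\tau+(d-1)/d<1$. All terms of these inequalities are now integers, so $\mathbf{y}'$ satisfies them exactly.

It remains to separate $S$ from $X\setminus S$. Let $f$ be the signed distance from $h$, positive on $H$. Let $g$ be the affine function fixed above with value $1$ at $\mathbf{p}_1,\dots,\mathbf{p}_r$ and $-1$ at $\mathbf{p}_{r+1},\dots,\mathbf{p}_d$. We have $|f|<\delta=\delta|g|$ at each $\mathbf{p}_j$, and $|f|>\eta\ge\delta|g|$ at all other points of $X$. So $f+\delta g$ is positive on $S$ and negative on $X\setminus S$. Both sets are nonempty by~\eqref{eq_good}, so the zero set of $f+\delta g$ is the required hyperplane.
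\qed

\section{Concluding remarks}

The value of $t$ in Theorem~\ref{thm_discrete} is optimal for all admissible sizes of the color classes. This is shown by the example used in~\cite{KK} for measures. Place the classes in tiny clusters at the vertices of a $d$-simplex. Any hyperplane avoiding $X$ leaves a whole class on one side, so $\max\{k,n-k\}\ge|X_{d+1}|$ and hence $\min\{k,n-k\}\le t$.

If $d=2$ or $\omega\le1/(2d)$, then $v_1,\dots,v_d\le0$ in the proof of Theorem~\ref{thm_hamburger}, and the charges $\nu_i$ are ordinary measures. In these cases one simply mixes the lightest ingredient into the other $d$ and takes a ham sandwich cut in $\R^d$.

The proofs above give nothing new on the conjecture of Kano and Suzuki for $d+2$ or more colors. For $d\ge4$, a construction of P\'alv\"olgyi presented in~\cite{KK} shows that $d+2$ balanced measures need not admit a nontrivial balanced hyperplane cut.

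\end{document}
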